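\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathbb L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RG}{R\Gamma}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hdg}{\mathrm{H}}
\newcommand{\wk}{\widetilde k}
\newcommand{\Aff}{\mathrm{Aff}^{\mathrm{sm}}}
\newcommand{\Stk}{\mathrm{Stk}^{\mathrm{sm}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
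\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rank}{rank}

\title{Hodge-to-de Rham degeneration for stacks\\ via the naive cotangent complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kubrak and Prikhodko that the Hodge-to-de Rham spectral sequence of a smooth Hodge-properly spreadable Artin stack in characteristic $0$ degenerates. The difficulty in this theorem is to make the Deligne--Illusie splitting coherently functorial. We write the splitting as two natural maps of ordinary complexes, built from the presentation of a smooth algebra by all of its elements. The verification consists of the chain rule and Euler's identity. It needs no crystalline or prismatic cohomology, no divided powers, and no gluing of Frobenius lifts.
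\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The degeneration theorem}
Let $\X$ be a smooth quasi-compact quasi-separated Artin stack over a ring $R$. Filtering differential forms by degree gives the Hodge-to-de Rham spectral sequence
\[
E_1^{i,q}=H^q(\X,\wedge^i\LL_{\X/R})\ \Longrightarrow\ H^{i+q}_\dR(\X/R).
\]
For smooth proper schemes over a field of characteristic $0$, Deligne and Illusie \cite{DI} proved its degeneration by reduction modulo a large prime $p$. Kubrak and Prikhodko \cite{KP} extended this to the stacks which have a smooth model with finitely generated Hodge cohomology over a suitable arithmetic base. Such stacks are called \emph{Hodge-properly spreadable} (Definition~\ref{def:spreadable}). Their main result is the following.

\begin{thm*}[\ref{thm:main}]
If $\X$ is a smooth Hodge-properly spreadable Artin stack over a field $F$ of characteristic $0$, then its Hodge-to-de Rham spectral sequence degenerates at $E_1$. Consequently $H^n_\dR(\X/F)\simeq\bigoplus_{i+q=n}H^q(\X,\wedge^i\LL_{\X/F})$ for all $n$, non-canonically.
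\end{thm*}

The cohomology of a stack is a homotopy limit over smooth affine schemes. The splitting of \cite{DI} is functorial only in the derived category, and this is not enough to pass to such a limit. In \cite{KP} the missing coherence comes from quasi-syntomic descent for derived crystalline cohomology, together with the structure of the rings $\mathbb A_{\mathrm{crys}}$ and of their Nygaard filtration \cite{BMS}. A further computation identifies the result with the Cartier isomorphism. The purpose of this paper is to replace all of this by a formula. We prove the theorem in the full generality of \cite{KP}, higher Artin stacks included.

\subsection{A splitting at the level of complexes}
Let $k$ be a perfect field of characteristic $p$, let $B$ be a smooth $W_2(k)$-algebra, and put $A=B/p$. The polynomial ring $P=W_2(k)[x_b]_{b\in B}$ has two natural maps to $B$:
\[
\pi\colon x_b\mapsto b,\qquad\qquad \psi\colon x_b\mapsto b^p,
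\]
the first linear and the second Frobenius-semilinear. Let $I=\ker\pi$. Since $\psi\equiv\pi^p$ modulo $p$, the map $\psi$ is divisible by $p$ on $I$. By the chain rule, the square
\[
\begin{array}{ccc}
I\otimes_PA&\xrightarrow{\quad d\quad}&\Omega^1_P\otimes_PA\\[3pt]
{\scriptstyle \psi/p}\Big\downarrow\phantom{\scriptstyle \psi/p}&&\phantom{\scriptstyle dx_b\,\mapsto\, b^{p-1}db}\Big\downarrow{\scriptstyle dx_b\,\mapsto\, b^{p-1}db}\\[5pt]
A&\xrightarrow{\quad d\quad}&\Omega^1_{A/k}
\end{array}
\]
commutes. The top row is the naive cotangent complex of $B$ reduced modulo $p$, and it resolves $\Omega^1_{A/k}$. The free commutative dg algebra $K(B)$ on this row maps to the de Rham complex of $A$. For $i<p$, Euler's identity shows that its part of weight $i$ resolves $\Omega^i_{A/k}[-i]$. This gives:

\begin{thm*}[\ref{thm:affine}]
There are quasi-isomorphisms of complexes, strictly functorial in $B$,
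\[
\bigoplus_{i<p}\Omega^i_{A^{(1)}/k}[-i]\ \longleftarrow\ K_{<p}(B)^{(1)}\ \longrightarrow\ \tau^{\le p-1}\Omega^\bullet_{A/k},
\]
which induce the inverse Cartier isomorphism on cohomology.
\end{thm*}

Natural maps of complexes can be applied term by term to an affine hypercover. The Deligne--Illusie theorem for stacks (Theorem~\ref{thm:charp}) follows at once. The base field need not be perfect, so the passage to characteristic $0$ can be made over a discrete valuation ring, where base change is a single long exact sequence.

\subsection{Relation to previous work}
The theorems above on stacks, and the existence of a splitting that is functorial in the $\infty$-categorical sense, are due to Kubrak and Prikhodko. Tame stacks had been treated by Satriano \cite{Sat}. The reduction modulo $p$ follows the strategy of \cite{DI}. Proposition~\ref{prop:hodge-descent}, which compares two descriptions of Hodge cohomology, is proved by Bhatt's argument \cite{Bha}, as it is in \cite{KP}. What we contribute is the proof of Theorem~\ref{thm:affine}.

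That proof has several antecedents. Splitting the de Rham complex by a divided Frobenius is the idea of Fontaine--Messing \cite{FM} and Kato \cite{Kato}, who work in divided power envelopes. Illusie \cite{IllP} related the splitting in degrees $\le1$ to the cotangent complex over $W_2(k)$, and this is the closest earlier idea. The map $\psi/p$ on a conormal module also describes the obstruction to lifting Frobenius; see for instance \cite[\S5]{Shi}. Achinger and Suh \cite{AS} use Koszul complexes to recover higher truncations of the de Rham complex from $\tau^{\le1}$, whose splitting they take from \cite{DI}. Our observation is that for the tautological presentation of the lift $B$, the divided Frobenius maps directly to $\Omega^\bullet_{A/k}$. No envelope is needed, and nothing is chosen that would later have to be glued.

Other canonical forms of the splitting are known. Ogus and Vologodsky \cite[\S2.5]{OV} construct a double complex from the torsor of local Frobenius lifts and its connection; Terentiuk \cite{Ter} has recently recast their theory using de Rham stacks. Drinfeld \cite{Dri}, Bhatt--Lurie \cite{BL} and Li--Mondal \cite{LM} obtain a functorial $\mu_p$-action on the de Rham complex from prismatization or from ring stacks. These theories prove more than we do, namely a version with coefficients or a splitting in any $p$ consecutive degrees, but they need correspondingly more preparation. Our argument in characteristic $p$ uses only the Cartier isomorphism and the conormal sequence. The range $n<p$ in Theorem~\ref{thm:charp} is optimal by Petrov's example \cite{Pet}.

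\subsection{Plan of the paper}
In Section~\ref{sec:cohomology} we express the cohomology of a stack by a double complex, and in Section~\ref{sec:proper} we recall the finiteness hypothesis. Section~\ref{sec:charp} constructs the splitting; up to and including Theorem~\ref{thm:affine} it is independent of the preceding sections. Section~\ref{sec:char0} deduces the main theorem. The criteria for spreadability given in \cite{KP} play no role in that theorem, and we do not revisit them.

\paragraph{Notations and conventions.}
Artin stacks are the higher Artin stacks of \cite{TV,GR}, defined on ordinary commutative rings. We abbreviate ``quasi-compact and quasi-separated'' to qcqs. Complexes are graded cohomologically, and limits in $D(R)$ or $\QCoh(\X)$ are homotopy limits. Tensor, symmetric and exterior products of modules are underived, while operations in $\QCoh$ are derived. We use three general facts about stacks and sheaves.
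\begin{enumerate}
\item[(a)] The cotangent complex of a smooth morphism is perfect with Tor-amplitude in degrees $\ge0$, commutes with base change, and satisfies transitivity \cite{TV}. Derived exterior powers preserve such complexes and commute with pullback. A cofiber sequence $E'\to E\to E''$ gives a natural finite filtration of $\wedge^iE$ with graded pieces $\wedge^{i-j}E'\otimes\wedge^jE''$. See \cite[I.4, V.4]{Ill} and \cite[\S3]{BM}.
\item[(b)] Pushforward along a qcqs morphism of Artin stacks commutes with flat base change on bounded below objects of $\QCoh$ \cite[Chapter~3, \S2.3]{GR}.
\item[(c)] If $U_\bullet$ is a semisimplicial hypercover of the final object $1$ of an $\infty$-topos and $Z$ is a truncated object, then $\Map(1,Z)\simeq\Tot\Map(U_\bullet,Z)$. See \cite[Theorem~A.5.3.1]{SAG} and \cite[\S6.5.2]{HTT}.
\end{enumerate}

\section{Proof of the degeneration}

\subsection{Hodge and de Rham cohomology through hypercovers}\label{sec:cohomology}
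Fix a ring $R$ and a smooth qcqs Artin stack $\X$ over $R$. Among the stacks over $\X$, consider the full subcategories $\Aff_{/\X}\subset\Stk_{/\X}$ of affine schemes, respectively qcqs Artin stacks, that are smooth over $\X$. In both, the covers are the finite jointly surjective families of smooth morphisms. Thus a sheaf is a functor which takes finite disjoint unions to products and satisfies \v Cech descent for smooth surjections.

\begin{defn}
As in \cite{KP}, put
\[
H^n_\Hdg(\X/R)=\bigoplus_{i+q=n}H^q(\X,\wedge^i\LL_{\X/R}),\qquad
\RG_\dR(\X/R)=\lim_{\Spec B\in\Aff_{/\X}}\Omega^\bullet_{B/R}.
\]
The \emph{Hodge filtration} of $\RG_\dR(\X/R)$ is given by the limits of the subcomplexes $\Omega^{\ge i}_{B/R}$.
\end{defn}

\begin{defn}
An \emph{affine hypercover} of $\X$ is a semisimplicial affine scheme $U_\bullet$ over $\X$ such that every map $U_m\to\mathcal M_m$ is a smooth surjection. Here $\mathcal M_m=U(\partial\Delta^m)$ is the matching object formed over $\X$, so that $\mathcal M_0=\X$ and $\mathcal M_1=U_0\times_\X U_0$.
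\end{defn}

Affine hypercovers exist. Indeed, suppose that $U_j$ is given for $j<m$. Attaching the faces of $\partial\Delta^m$ one at a time exhibits $\mathcal M_m\to\X$ as a finite composite of base changes of the maps $U_j\to\mathcal M_j$. So $\mathcal M_m$ is qcqs and smooth over $\X$, and we take for $U_m$ an affine atlas of it. The same argument shows that the terms of any affine hypercover are smooth over $\X$.

\begin{lem}\label{lem:hyper}
Let $\mathcal C$ be $\Aff_{/\X}$ or $\Stk_{/\X}$, and let $G$ be a sheaf on $\mathcal C$ with values in $D(R)^{\ge0}$. For any affine hypercover $U_\bullet$, the map $\lim_{\mathcal C}G\to\Tot G(U_\bullet)$ is an equivalence.
\end{lem}
\begin{proof}
Sending a stack over $\X$ to the presheaf it represents on $\mathcal C$ preserves limits, and hence matching objects. Any map $S\to\mathcal M_m$ with $S\in\mathcal C$ lifts to $U_m$ on a cover of $S$, namely on an affine atlas of $S\times_{\mathcal M_m}U_m$. Thus $U_\bullet$ is a hypercover of the final sheaf on $\mathcal C$. Now apply (c) to the $q$-truncated sheaves of spaces $\Map(R[-q],G(-))$ for $q\ge0$.
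\end{proof}

\begin{prop}\label{prop:hodge-descent}
The functor $\Y\mapsto\RG(\Y,\wedge^i\LL_{\Y/R})$ is a sheaf on $\Stk_{/\X}$ with values in $D(R)^{\ge0}$.
\end{prop}
\begin{proof}
The values are coconnective by (a), and disjoint unions go to products. Let $\V\to\Y$ be a smooth surjection with \v Cech nerve $\V_\bullet$. For a smooth qcqs morphism $w\colon\W\to\Y$, fact (a) gives a finite filtration of $w_*\wedge^i\LL_{\W/R}$, natural in $\W$, with graded pieces
\[
E_j(\W)=w_*\bigl(w^*\!\wedge^{i-j}\LL_{\Y/R}\otimes\wedge^j\LL_{\W/\Y}\bigr)\in\QCoh(\Y)^{\ge0}.
\]
It suffices to show that each $E_j(\Y)\to\Tot E_j(\V_\bullet)$ is an equivalence.

Choose an affine atlas $T\to\V$ and let $t\colon T\to\Y$ be the composite. The functor $t^*$ is conservative and $t$-exact. In particular it commutes with totalizations of coconnective objects, which in each degree are computed by a finite limit. Writing $\W_T=\W\times_\Y T$, we get from (a) and (b)
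\[
t^*E_j(\W)\simeq\RG\bigl(\W_T,\ (t^*\!\wedge^{i-j}\LL_{\Y/R})|_{\W_T}\otimes\wedge^j\LL_{\W_T/T}\bigr).
\]
The right side is a functor of the $T$-stack $\W_T$. Since $\V_T\to T$ has a section, its augmented \v Cech nerve is split, and every contravariant functor takes it to a limit diagram.
\end{proof}

Let $U_\bullet=\Spec B^\bullet$ be an affine hypercover. The modules $\Omega^i_{B^m/R}$ form a first quadrant double complex, with the de Rham differential in the direction $i$ and the alternating sum of cofaces in the direction $m$. Let $C_\dR$ be its total complex, filtered by $i$, and let $C_\Hdg=\bigoplus_i\Omega^i_{B^\bullet/R}[-i]$ be the associated graded. Both are complexes of flat $R$-modules.

\begin{prop}\label{prop:model}
\leavevmode
\begin{enumerate}
\item There are equivalences $\RG(\X,\wedge^i\LL_{\X/R})\simeq\Omega^i_{B^\bullet/R}$ and a filtered equivalence $\RG_\dR(\X/R)\simeq C_\dR$. Thus the Hodge-to-de Rham spectral sequence is the spectral sequence of the double complex.
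\item For any $R$-algebra $R'$, the complexes $C_\Hdg\otimes_RR'$ and $C_\dR\otimes_RR'$ compute the Hodge and de Rham cohomology of $\X\otimes_RR'$ over $R'$.
\end{enumerate}
\end{prop}
\begin{proof}
The first equivalence is Lemma~\ref{lem:hyper} for the sheaf of Proposition~\ref{prop:hodge-descent}, since $\X$ is final in $\Stk_{/\X}$. That sheaf restricts to $\Spec B\mapsto\Omega^i_{B/R}$ on $\Aff_{/\X}$. Sheaves are stable under extensions and limits, so each $\Omega^{\ge i}$ is a sheaf on $\Aff_{/\X}$, and Lemma~\ref{lem:hyper} gives the filtered equivalence. For the second part, note that $U_\bullet\otimes_RR'$ is an affine hypercover of $\X\otimes_RR'$ and that differential forms commute with base change.
\end{proof}

\subsection{Hodge-proper models}\label{sec:proper}
The following definitions are those of \cite{KP}.

\begin{defn}\label{def:spreadable}
A smooth qcqs Artin stack $\X$ over a Noetherian ring $R$ is \emph{Hodge-proper} if all the $R$-modules $H^q(\X,\wedge^i\LL_{\X/R})$ are finitely generated. A stack over a field $F$ of characteristic $0$ is \emph{Hodge-properly spreadable} if it has the form $\X_R\otimes_RF$, where
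\begin{itemize}
\item $R\subset F$ is a localization of a smooth $\ZZ$-algebra, and $\Spec R\to\Spec\ZZ$ has open image;
\item $\X_R$ is a Hodge-proper stack over $R$.
\end{itemize}
\end{defn}

\begin{rem}\label{rem:finite}
If $\X$ is Hodge-proper over $R$, then every $H^n_\dR(\X/R)$ is finitely generated. Indeed, by Proposition~\ref{prop:model} it has a finite filtration by subquotients of $H^n_\Hdg(\X/R)$.
\end{rem}

\subsection{The splitting in positive characteristic}\label{sec:charp}
Fix a flat $\ZZ/p^2$-algebra $\wk$ such that $k=\wk/p$ is a field, and a ring endomorphism $\sigma$ of $\wk$ which lifts the Frobenius of $k$. For example, one can take $\wk=W_2(k)$ with $k$ perfect.

We write $(-)^{(1)}$ for base change along the Frobenius of $k$. On vector spaces this functor is exact and preserves dimension, and it turns Frobenius-semilinear maps $V\to V'$ into linear maps $V^{(1)}\to V'$. If $E$ is a flat $\ZZ/p^2$-module, multiplication by $p$ is an isomorphism $E/p\to pE$, whose inverse we denote by $e\mapsto e/p$. We recall Cartier's theorem \cite[Theorem~7.2]{Katz}.

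\begin{thm}[Cartier]\label{thm:cartier}
For a smooth $k$-algebra $A$ there are isomorphisms
\[
C^{-1}\colon\Omega^i_{A^{(1)}/k}=(\Omega^i_{A/k})^{(1)}\xrightarrow{\ \sim\ }H^i(\Omega^\bullet_{A/k})
\]
which send $1\otimes a\,db_1\wedge\dots\wedge db_i$ to the class of $a^p\,b_1^{p-1}db_1\wedge\dots\wedge b_i^{p-1}db_i$.
\end{thm}

\begin{construction}\label{con:K}
Let $B$ be a smooth $\wk$-algebra and $A=B/p$. Let $P=\wk[x_b]_{b\in B}$ be the polynomial ring on the set $B$, and define ring homomorphisms $\pi,\psi\colon P\to B$ by
\[
\pi|_{\wk}=\mathrm{id},\quad \pi(x_b)=b,\qquad\qquad \psi|_{\wk}=\sigma,\quad \psi(x_b)=b^p.
\]
Put $I=\ker\pi$ and
\[
N=I\otimes_PA=I/(I+pP)I,\qquad M=\Omega^1_{P/\wk}\otimes_PA=\bigoplus_{b\in B}A\,e_b,
\]
where $e_b$ is the class of $dx_b$. As $B$ is formally smooth over $\wk$, the conormal sequence of $\pi$ is split exact \cite[Tag~031I]{SP}. Modulo $p$ it gives a split exact sequence of $A$-modules
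\begin{equation}\label{eq:conormal}
0\to N\xrightarrow{\ \partial\ }M\xrightarrow{\ e_b\mapsto db\ }\Omega^1_{A/k}\to0,
\qquad \partial f=\sum_b\pi\Bigl(\frac{\partial f}{\partial x_b}\Bigr)e_b .
\end{equation}
Define a dg $A$-algebra
\[
K(B)=\Sym_A N\otimes_A{\textstyle\bigwedge_A}M,
\]
with $N$ in degree $0$ and $M$ in degree $1$. Its differential $D$ is the $A$-linear derivation equal to $\partial$ on $N$ and to $0$ on $M$. Giving both $N$ and $M$ weight $1$ decomposes $K(B)$ into subcomplexes
\[
K_i(B)=\bigl[\Sym^iN\to\Sym^{i-1}N\otimes M\to\dots\to\wedge^iM\bigr],
\]
placed in degrees $0,\dots,i$. We set $K_{<p}(B)=\bigoplus_{i<p}K_i(B)$. The $A$-algebra map which kills $N$ and sends $e_b$ to $db$ gives maps of complexes
\[
\varepsilon\colon K_i(B)\to\Omega^i_{A/k}[-i].
\]
A homomorphism $\alpha\colon B\to B'$ acts on $P$ by $x_b\mapsto x_{\alpha(b)}$, compatibly with $\pi$ and $\psi$. Hence everything defined here is functorial in $B$.
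\end{construction}

\begin{lem}\label{lem:euler}
For $i<p$ the map $\varepsilon\colon K_i(B)\to\Omega^i_{A/k}[-i]$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Choose a splitting $M=\partial N\oplus Q$ of \eqref{eq:conormal}, so that $Q\simeq\Omega^1_{A/k}$. Let $h$ be the $A$-linear derivation of $K(B)$ of degree $-1$ which vanishes on $N$ and $Q$ and sends $\partial f$ to $f$. The derivation $Dh+hD$ is the identity on $N$ and $\partial N$, and is zero on $Q$. The complex $K_i(B)$ is the direct sum over $0\le w\le i$ of the subcomplexes
\[
\bigoplus_{s+t=w}\Sym^sN\otimes\wedge^t(\partial N)\otimes\wedge^{i-w}Q .
\]
The $w$-th one is stable under $h$, and $Dh+hD$ acts on it as multiplication by $w$. So it is acyclic for $0<w<p$. The summand with $w=0$ is $\wedge^iQ[-i]$, and $\varepsilon$ maps it isomorphically onto $\Omega^i_{A/k}[-i]$.
\end{proof}

The next proposition is the key step.

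\begin{prop}\label{prop:phi}
There is a homomorphism of dg rings $\varphi\colon K(B)\to\Omega^\bullet_{A/k}$, natural in $B$, such that
\[
\varphi(a)=a^p\quad(a\in A),\qquad\varphi(f)=\psi(f)/p\quad(f\in I),\qquad\varphi(e_b)=b^{p-1}db\quad(b\in B).
\]
\end{prop}
\begin{proof}
For $u\in P$ we have
\begin{equation}\label{eq:congruence}
\psi(u)\equiv\pi(u)^p\pmod{pB},
\end{equation}
because both sides define ring maps $P\to A$ and these agree on $\wk$ and on the variables. In particular $\psi(I)\subset pB$, so $f\mapsto\psi(f)/p$ is an additive map $I\to A$. By \eqref{eq:congruence} it satisfies
\[
\psi(uf)/p=\pi(u)^p\cdot\psi(f)/p\qquad(u\in P,\ f\in I).
\]
It therefore kills $(I+pP)I$ and defines a Frobenius-semilinear map $N\to A$. As $M$ is free, the formula for $\varphi(e_b)$ defines a Frobenius-semilinear map $M\to\Omega^1_{A/k}$. By the universal properties of $\Sym$ and $\bigwedge$, these maps extend to a homomorphism of graded rings $\varphi$. It is natural in $B$ because the formulas are.

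Both $d\varphi$ and $\varphi D$ are derivations along $\varphi$, so it is enough to compare them on generators. On $A$ and on the $e_b$ both vanish, since $a^p$ and $b^{p-1}db$ are closed. For $f\in I$, the chain rule gives
\[
d\,\psi(f)=p\sum_b\psi\Bigl(\frac{\partial f}{\partial x_b}\Bigr)\,b^{p-1}db\qquad\text{in }\Omega^1_{B/\wk}.
\]
This module is flat over $\ZZ/p^2$. Dividing by $p$ and using \eqref{eq:congruence}, we obtain
\[
d\varphi(f)=\sum_b\pi\Bigl(\frac{\partial f}{\partial x_b}\Bigr)^p\,b^{p-1}db=\varphi(\partial f)\qquad\text{in }\Omega^1_{A/k}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:affine}
For a smooth $\wk$-algebra $B$ with $A=B/p$, the maps $\varepsilon$ and $\varphi$ induce quasi-isomorphisms of complexes of $A^{(1)}$-modules
\begin{equation}\label{eq:zigzag}
\bigoplus_{i<p}\Omega^i_{A^{(1)}/k}[-i]\ \xleftarrow{\ \ \varepsilon\ \ }\ K_{<p}(B)^{(1)}\ \xrightarrow{\ \ \varphi\ \ }\ \tau^{\le p-1}\Omega^\bullet_{A/k}.
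\end{equation}
They are strictly functorial in $B$, and $\varphi\varepsilon^{-1}=C^{-1}$ on cohomology.
\end{thm}
\begin{proof}
The map $\varphi$ is Frobenius-semilinear over $A$, so it induces an $A^{(1)}$-linear map on $K(B)^{(1)}$. The complex $K_{<p}(B)$ lies in degrees $\le p-1$, so its image lies in the subcomplex $\tau^{\le p-1}\Omega^\bullet_{A/k}$.

By Lemma~\ref{lem:euler}, $\varepsilon$ is a quasi-isomorphism, and for $i<p$ the $i$-th cohomology of the middle term is spanned by the cocycles $1\otimes a\,e_{b_1}\wedge\dots\wedge e_{b_i}$. The images of such a cocycle under $\varepsilon$ and $\varphi$ are
\[
1\otimes a\,db_1\wedge\dots\wedge db_i\qquad\text{and}\qquad a^p\,b_1^{p-1}db_1\wedge\dots\wedge b_i^{p-1}db_i .
\]
Hence $\varphi\varepsilon^{-1}=C^{-1}$, and $\varphi$ is a quasi-isomorphism by Theorem~\ref{thm:cartier}.
\end{proof}

\begin{rem}
The relation $f=x_{b+c}-x_b-x_c$ has $\varphi(f)=\sum_{0<j<p}\frac1p\binom pj b^jc^{p-j}$. This is the primitive used in the classical proof that $b\mapsto b^{p-1}db$ is additive modulo exact forms. The lift $B$ supplies such primitives for all relations at once, and linearly. Note also that sheafifying \eqref{eq:zigzag} over the affine opens of a smooth $\wk$-scheme gives the decomposition of \cite{DI}.
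\end{rem}

For a smooth qcqs Artin stack $\Y$ over $k$, let $\RG(\Y,\tau^{\le p-1}\Omega^\bullet)$ denote the limit of $\tau^{\le p-1}\Omega^\bullet_{A/k}$ over $\Spec A\in\Aff_{/\Y}$.

\begin{thm}\label{thm:charp}
Let $\widetilde\Y$ be a smooth qcqs Artin stack over $\wk$, and let $\Y=\widetilde\Y\otimes_{\wk}k$. Then $\widetilde\Y$ determines an equivalence
\[
\RG(\Y,\tau^{\le p-1}\Omega^\bullet)\simeq\bigoplus_{i<p}\RG\bigl(\Y^{(1)},\wedge^i\LL_{\Y^{(1)}/k}\bigr)[-i].
\]
In particular, $H^n_\dR(\Y/k)\simeq H^n_\Hdg(\Y^{(1)}/k)\simeq H^n_\Hdg(\Y/k)^{(1)}$ for $n<p$.
\end{thm}
\begin{proof}
Let $\Spec B^\bullet$ be an affine hypercover of $\widetilde\Y$ and put $A^\bullet=B^\bullet/p$. Applying \eqref{eq:zigzag} to $B^\bullet$ gives maps of first quadrant double complexes. They are quasi-isomorphisms for each $B^m$, and hence on total complexes.

The total complex on the left computes $\bigoplus_{i<p}\RG(\Y^{(1)},\wedge^i\LL_{\Y^{(1)}/k})[-i]$ by Proposition~\ref{prop:model}. The one on the right computes $\RG(\Y,\tau^{\le p-1}\Omega^\bullet)$ by Lemma~\ref{lem:hyper}. That lemma applies because, by Theorem~\ref{thm:cartier}, $\tau^{\le p-1}\Omega^\bullet$ is a finite extension of the sheaves $(\Omega^i)^{(1)}[-i]$. By the same lemma for $\widetilde\Y$, the resulting equivalence is the limit of \eqref{eq:zigzag} over $\Aff_{/\widetilde\Y}$, so it does not depend on the hypercover.

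Finally, each quotient $\Omega^\bullet_{A^m/k}/\tau^{\le p-1}\Omega^\bullet_{A^m/k}$ is acyclic in degrees $<p$, and so is the total complex of these quotients. The truncation therefore does not change $H^n$ for $n<p$. The last isomorphism in the statement is Proposition~\ref{prop:model}(2).
\end{proof}

\subsection{The passage to characteristic zero}\label{sec:char0}

\begin{thm}\label{thm:main}
If $\X$ is a smooth Hodge-properly spreadable Artin stack over a field $F$ of characteristic $0$, then its Hodge-to-de Rham spectral sequence degenerates at $E_1$. Consequently, for all $n$ there is a non-canonical isomorphism
\[
H^n_\dR(\X/F)\simeq\bigoplus_{i+q=n}H^q(\X,\wedge^i\LL_{\X/F}).
\]
\end{thm}
\begin{proof}
Take $R$ and $\X_R$ as in Definition~\ref{def:spreadable}, and let $C_\Hdg$ and $C_\dR$ be the complexes attached to an affine hypercover of $\X_R$. Their cohomology modules are finitely generated, by Hodge-properness and Remark~\ref{rem:finite}. Fix $n$. Since $R$ is a Noetherian domain, there is $0\ne g\in R$ such that $H^n$ and $H^{n+1}$ of both complexes become free over $R[1/g]$. Choose $p>n$ and a discrete valuation ring $O$ as in Lemma~\ref{lem:prime} below, and put $\wk=O/p^2$ and $k=O/p$.

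Let $C$ be either complex. Its terms are flat, so the sequence
\[
0\to C\otimes_RO\xrightarrow{\ p\ }C\otimes_RO\to C\otimes_Rk\to0
\]
is exact. The module $H^{n+1}(C\otimes_RO)=H^{n+1}(C)\otimes_RO$ has no $p$-torsion, whence $H^n(C\otimes_Rk)=H^n(C)\otimes_Rk$. As $H^n(C)[1/g]$ is free and $F$ is flat over $R$, we get
\[
\dim_kH^n(C\otimes_Rk)=\rank H^n(C)[1/g]=\dim_FH^n(C\otimes_RF).
\]
By Theorem~\ref{thm:charp} for $\X_R\otimes_R\wk$ and Proposition~\ref{prop:model}(2), the left side is the same for $C=C_\Hdg$ and $C=C_\dR$. Therefore
\[
\dim_FH^n_\dR(\X/F)=\dim_FH^n_\Hdg(\X/F)<\infty .
\]
So $E_1$ and $E_\infty$ have the same finite dimension in every total degree, and all the differentials vanish.
\end{proof}

\begin{lem}\label{lem:prime}
Let $R$ be as in Definition~\ref{def:spreadable}, and let $0\neq g\in R$. For infinitely many primes $p$ there is a prime ideal $\mathfrak p\not\ni g$ of $R$ such that $O=R_{\mathfrak p}$ is a discrete valuation ring with uniformizer $p$. The ring $O/p^2$ is flat over $\ZZ/p^2$ and has an endomorphism lifting the Frobenius of $O/p$.
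\end{lem}
\begin{proof}
The image of $\Spec R$ in $\Spec\ZZ$ is open and non-empty, so infinitely many primes $p$ are non-units in $R$. For each of them choose $\mathfrak p$ minimal over $pR$. These ideals are distinct, and they have height one by Krull's principal ideal theorem. Only finitely many height one primes contain $g$, and we discard those.

The local ring $O/p$ has dimension $0$. It is reduced, being a localization of a smooth $\mathbb F_p$-algebra, so it is a field $k$. Thus $O$ is a discrete valuation ring with uniformizer $p$. It is flat over $\ZZ$, so $O/p^2$ is flat over $\ZZ/p^2$. Since $O$ is formally smooth over $\ZZ$, the composite of $O\to k$ with the Frobenius of $k$ lifts to a ring map $O\to O/p^2$. This map kills $p^2$ and gives the required endomorphism.
\end{proof}

\end{document}
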